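\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\be}{{\bf e}}
\newcommand{\one}{{\bf 1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}{\operatorname*{av}}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\medskip\noindent{\it Proof.}\ }
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
{\Large\bf NEMATIC ORDER IN ONE OR TWO DIMENSIONS\\[2mm]
WITHOUT REFLECTION POSITIVITY}

\vspace{1.5cm}
{\bf Abstract}
\end{center}

We prove orientational order at low temperature for nematic and ferromagnetic lattice models in dimension $d=1,2$, with any number of spin components, whenever the couplings exceed a multiple of $R^{-2d}(\ln R)^\alpha$ with $\alpha>2-d$. Neither reflection positivity nor translation invariance is needed, and the exponent $2-d$ is optimal. We also obtain order for lattice gases, randomly diluted lattices and continuum fluids.

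\vspace{3cm}
\end{titlepage}

\section*{~~~}

In one or two dimensions, classical spins with a continuous symmetry can order only if they interact over long distances. For planar spins, Ginibre's inequalities \cite{gin} permit a comparison with Dyson's hierarchical model \cite{dys,kp}. For three or more components, the proofs we know of rely on reflection positivity \cite{fils,arz1,arz2}, which an arbitrarily small change of the couplings can destroy. The methods that treat non-abelian symmetries without it \cite{bal,gs,oai} address short-range models in $d\ge3$.

Here we replace reflection positivity by a lower bound on the couplings. The bound is sharp even in the power of the logarithm, and the molecules need not sit on a lattice.

\bigskip

Let $d\in\{1,2\}$ and $n\ge2$. A cube $\Lambda$, with free boundary conditions, contains $N$ molecules with positions $\bx_j$ and orientations $\bu_j\in S^{n-1}$. The Hamiltonian is
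\begin{equation}
H=\sum_{j<k}\bigl[U(|\bx_j-\bx_k|)-J(\bx_j,\bx_k)\,G(\bu_j\cdot\bu_k)\bigr]-\mu N,
\end{equation}
and $\langle\cdot\rangle$ denotes the Gibbs average at inverse temperature $\beta$. We assume that
\begin{equation}\label{G}
G(\tau)=\sum_{L\ge0}g_L\tau^L,\qquad g_L\ge0\ \ (L\ge1),\qquad \sum_L g_L<\infty,\qquad g_s>0,
\end{equation}
where $s=2$ (nematic case) or $s=1$ (ferromagnetic case). Examples are $\tau$, the Legendre polynomial $P_2$, the sums $P_2+\lambda P_4$ with $0\le\lambda<2/5$, and Onsager's $-\sqrt{1-\tau^2}$. Order is measured by $\pi_1(\tau)=\tau$ or $\pi_2(\tau)=(n\tau^2-1)/(n-1)$. The symmetric couplings satisfy
\begin{equation}\label{J}
J(\bx,\by)\ge J_0\,\frac{\ln^\alpha(2+|\bx-\by|)}{(1+|\bx-\by|)^{2d}},\qquad J_0>0,\quad \alpha>2-d .
\end{equation}

In the lattice spin (LS) model, each point of $\Lambda\cap\mathbb Z^d$ carries one molecule, and nothing more is required of $J$. The lattice gas (LG), with at most one molecule per site, and the continuum fluid (CF) are grand canonical. For these two we take $J=F(|\bx-\by|)$, with $F(R)$ and $|U(R)|$ bounded by a multiple of $(1+R)^{-p}$ for some $p>d$, except that in the CF model $U=+\infty$ inside a hard core of positive diameter. We write $\mu_*$ for the essential infimum of the interaction energy per molecule over all non-empty finite configurations. For the LG model with $U=0$ and $G(1)\ge0$, it equals $-\frac12G(1)\sum_{\bx\ne0}F(|\bx|)$.

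\bigskip

For a summable coupling $F\ge0$ with lattice Fourier transform $\Phi$, put
\begin{equation}
\Psi(F)=\int_{[-\pi,\pi]^d}\frac{d{\bf q}}{\Phi({\bf 0})-\Phi({\bf q})}.
\end{equation}
If $F$ lies between two positive multiples of $R^{-p}\ln^\alpha(1+R)$, then $\Psi(F)$ is finite exactly when $p<2d$, or $p=2d$ and $\alpha>2-d$. If $\Psi(F)=\infty$ and $G$ is smooth, every Gibbs state of the LS model is rotation invariant \cite{bpk,isv}.

In the opposite direction, Angelescu, Romano and Zagrebnov \cite{arz1} obtained order in the LS and LG models with $n=3$ and $G=P_2$, provided $F$ is reflection positive and $\Psi(F)<\infty$. For pure power laws, their sequel \cite{arz2} treats all $n$, and all $P_L$ when $n=3$. It leaves open the existence of orientational order in continuum models. For planar spins, ferrofluids were later treated by correlation inequalities \cite{rz}.

\stm{Theorem} {\it Assume \eqref{G} and \eqref{J}.

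(a) For every $\epsilon>0$ there is $\beta_0$ such that the LS model satisfies $\langle\pi_s(\bu_j\cdot\bu_k)\rangle\ge1-\epsilon$ for all $\beta\ge\beta_0$, all $\Lambda$ and all $j,k$.

(b) For every $\mu>\mu_*$ and all sufficiently large $\beta$, the LG and CF models satisfy
\begin{equation}\label{LRO}
\liminf_{|\Lambda|\to\infty}\ |\Lambda|^{-2}\Bigl\langle\sum_{j,k}\pi_s(\bu_j\cdot\bu_k)\Bigr\rangle>0 .
\end{equation}

(c) If the molecules of the LS model are retained independently with any fixed positive probability, then \eqref{LRO} holds for the quenched average at all sufficiently large $\beta$.}

\bigskip

We deduce all three parts from one statement. Let the positions have an arbitrary law and, given the positions, let the orientations have their Gibbs distribution. Suppose that, depending only on the positions, distinct molecules are attached to some of the sites of a cube $Q\subset\mathbb Z^d$ whose side is a power of two. Put $\nu_x=1$ if the site $x$ has a molecule, whose orientation we call $\bu_x$, and $\nu_x=0$ otherwise. Distances in $Q$ are taken in the maximum norm. The symbol $\angle$ means the angle between vectors if $s=1$, and between their axes if $s=2$. A family of events $(E_i)$ is {\it $q$-sparse} if $\mathbb P(\bigcap_{i\in S}E_i)\le q^{|S|}$ for every set $S$ of indices.

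\stm{Proposition} {\it For $0<\epsilon\le1/400$ there are $q>0$ and $\mathcal B<\infty$, independent of $Q$, with the following property. Suppose that the events $\{\nu_x=0\}$ are $q$-sparse, and that the coupling between the molecules attached to $x\ne y$ always obeys
\begin{equation}\label{Jt}
\tfrac12\beta g_sJ\ \ge\ \tilde J_{xy}:=\mathcal B\,|x-y|^{-2d}\ln^\alpha(1+|x-y|).
\end{equation}
Then for any $x,y\in Q$, with probability at least $1-4\epsilon$, we have $\nu_x=\nu_y=1$ and $\angle(\bu_x,\bu_y)\le6\sqrt\epsilon$.}

\medskip

The proof is an induction over dyadic cubes, as in \cite{dys}. The bonds of length $2^K$ have stiffness $K^\alpha$, so that used one scale at a time they give at best the condition $\alpha>1$. To reach $\alpha>0$ in the plane we must make many scales act in parallel. We do so by means of an auxiliary field with one layer for each scale, a discrete relative of the extension in \cite{cs}. Below, $C$ and $c$ are positive constants depending only on $d,n,\alpha$, and $\av$ is an arithmetic mean.

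\bigskip

For $V\subset Q$ and a unit vector $\bv$, define
\[
f_V(\bv)=\av_{x\in V}\nu_x(\bu_x\cdot\bv)^s,\qquad D_V=1-\max f_V\in[0,1],
\]
and let $\bv_V$ be a measurably chosen maximizer. Call $V$ {\it ordered} if $D_V\le1/100$. For an orthonormal pair $\Pi=(\be_1,\be_2)$, which we call a plane, put
\[
z_j=\bu_j\cdot(\be_1+i\be_2),\qquad \zeta_x=\nu_xz_x^s,\qquad M_V=\av_{x\in V}\zeta_x ,
\]
and let
\[
\Delta(V,V')=\max_\Pi\bigl(|M_V||M_{V'}|-\re M_V\overline{M_{V'}}\bigr)\in[0,2].
\]
For $\bv=\be_1\cos\varphi+\be_2\sin\varphi$, we have $f_V(\bv)={\rm const}+2^{1-s}\re(e^{-is\varphi}M_V)$. Hence, in a plane containing $\bv_V$ and $\bv_{V'}$,
\begin{equation}\label{arg}
|\arg(M_V/M_{V'})|=s\,\angle(\bv_V,\bv_{V'})\qquad\text{if }M_VM_{V'}\ne0 .
\end{equation}
Maximizing $f_V+f_{V'}$ in the same plane, and using $|M_V|+|M_{V'}|-|M_V+M_{V'}|\le\sqrt{2\Delta}$, we find for disjoint sets of equal size
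\begin{equation}\label{merge}
D_{V\cup V'}\le\tfrac12(D_V+D_{V'})+\sqrt{\Delta(V,V')} .
\end{equation}
Finally, $|\zeta_x-(\bv\cdot(\be_1+i\be_2))^s|\le3\sqrt{1-\nu_x(\bu_x\cdot\bv)^s}$, and therefore
\begin{equation}\label{half}
|M_V|\ge\tfrac12\quad\text{if $V$ is ordered and $\bv_V$ is within angle $\tfrac1{10}$ of $\Pi$.}
\end{equation}

\bigskip

The only positivity we need is that behind the first Griffiths inequality \cite{gin}. Fix the positions, and complete $\Pi$ to an orthonormal basis. A function is {\it of positive type} if it is an absolutely convergent series with non-negative coefficients in $z_j,\bar z_j,u_j^3,\dots,u_j^n$. Every monomial in these variables has a non-negative integral over the spheres, even after multiplication by non-negative functions of the individual $|z_j|$. Since $\bu_j\cdot\bu_k=\re z_j\bar z_k+\sum_{i\ge3}u_j^iu_k^i$, conditions \eqref{G} and \eqref{Jt} show that, up to an additive constant,
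\begin{equation}\label{pos}
-\beta H-\sum_{\{x,y\}}\tilde J_{xy}\re\zeta_x\bar\zeta_y\quad\text{is of positive type.}
\end{equation}
A first consequence is an inequality of diamagnetic type (compare \cite{bfs}).

\stm{Lemma 1} {\it Let the sets $V_j\cup V_j'$ be pairwise disjoint, and suppose that $\tilde J_{xy}\ge2a/(|V_j||V_j'|)$ for distinct $x\in V_j$, $y\in V'_j$, where $a>0$. For $0<\tau<1$, the family of events $\{\Delta(V_j,V'_j)>\tau\}$ is covered by at most $C\tau^{-C}$ families, each $e^{-a\tau/2}$-sparse.}

\pf Fix $\Pi$ and $\varphi$, and let $X_j=\re[(e^{i\varphi}-1)M_{V_j}\overline{M_{V_j'}}]$. Add $a\sum_{j\in S}X_j$ to $-\beta H$. The added terms with $x=y$ are non-positive and may be dropped. By \eqref{pos}, the others multiply part of the coefficient of $\zeta_x\bar\zeta_y$ by a phase, so no coefficient grows in modulus. Expanding the exponential gives $\E\exp(a\sum_{j\in S}X_j)\le1$. Thus the events $\{X_j>\tau/2\}$ are $e^{-a\tau/2}$-sparse. As $\Delta=\max_{\Pi,\varphi}X_j$, it suffices to let $(\Pi,\varphi)$ run through a net of mesh $c\tau$. \fin

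To keep track of such joint bounds, write $X\preceq(\epsilon,\sigma)$ for a family of real random variables if
\[
\E\exp\Bigl(\sum_{j\in S}(X_j-\epsilon)/\sigma\Bigr)\le1\qquad\text{for every }S .
\]
By Jensen's inequality this implies $\E X_j\le\epsilon$, and it persists when $\epsilon$ or $\sigma$ increases. We use four rules.
\begin{itemize}
\item[(i)] If $X^i\preceq(\epsilon_i,\sigma_i)$ and $w_i>0$, then $\sum w_iX^i\preceq(\sum w_i\epsilon_i,\sum w_i\sigma_i)$.
\item[(ii)] If $X\preceq(\epsilon,\sigma)$, its averages over disjoint groups of $m$ indices are $\preceq(\epsilon,\sigma/m)$.
\item[(iii)] If $X\preceq(\epsilon,\sigma)$, then $(X-\epsilon)_+\preceq(\sigma,\sigma)$.
\item[(iv)] Indicators of $q$-sparse events are $\preceq(q\sigma e^{1/\sigma},\sigma)$ for every $\sigma>0$.
\end{itemize}
Rule (i) is H\"older's inequality, and (ii) is immediate. For (iii) and (iv), expand the products of $1+e^{(X_j-\epsilon)/\sigma}$ and of $1+e^{1/\sigma}\one_{E_j}$, respectively.

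\bigskip

We now set up the induction. Choose an integer $r\ge1$ and $0<\gamma<1/10$ with
\begin{equation}\label{gamma}
\alpha\ge1/r+9\gamma,\qquad r=1\ \text{ if }d=1 .
\end{equation}
This is possible because $\alpha>2-d$. A cube {\it of level $k$} is a dyadic subcube of $Q$ of side $2^k$. We shall prove that, at each level $k$,
\begin{equation}\label{ind}
(D_b)_{b\text{ of level }k}\preceq(\epsilon_k,e^{k^\gamma}),
\end{equation}
where $\epsilon_k=\epsilon/2$ for $k\le K_0$ and $\epsilon_k=\epsilon_{\lceil k/2\rceil}+3k^{-2\gamma}$ for $k>K_0$. Here $K_0$ is large, depending only on $d,n,\alpha,\epsilon$. In particular $\epsilon_k\le\epsilon$ for all $k$. The constants $q$ and $\mathcal B$ are chosen after $K_0$.

Call a cube of level $k\le K_0$ {\it flawed} if it contains an empty site, or two sites with $\Delta(\{x\},\{y\})>\epsilon/4$. By Lemma 1, these events are covered by a number of families depending only on $K_0,\epsilon,d,n$, each as sparse as we please when $q$ is small and $\mathcal B$ large. By (iv) and (i) we can therefore arrange that $\one_{\rm flawed}\preceq(\epsilon/4,1)$. In an unflawed cube, $(\bu_x\cdot\bu_y)^s\ge1-\epsilon/4$ for all pairs, so that $D_b\le\epsilon/4$. This proves \eqref{ind} for $k\le K_0$.

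Fix $K>K_0$, assume \eqref{ind} for $k<K$, and put
\[
a=K^\alpha,\qquad\delta=K^{-2\gamma},\qquad\eta=K^{-3\gamma}.
\]
Considering separately the distances above and below $2^{K/8}$, we get
\begin{equation}\label{JK}
\tilde J_{xy}\ge c\,\mathcal B\,a\,R_{xy}^{-2d},\qquad R_{xy}=\max(|x-y|,2^{K/4}).
\end{equation}
The induction step needs only $\mathcal B\ge C$.

An event described inside one cube $B$ of level $K$ defines, by translating its description, a family indexed by all such cubes. We call it {\it negligible} if its indicators are $\preceq(K^Ae^{-K^\gamma},K^A)$. The exponent $A$ will increase a bounded number of times, and always depends only on $d,n,\alpha$. By (iv), $e^{-K^\gamma}$-sparse events are negligible. By (i), $E$ is negligible whenever $\one_E\le\sum w_i\one_{E_i}$ with negligible $E_i$ and $\sum w_i\le K^C$.

\stm{Lemma 2} {\it Let $b\subset B$ have level $k\ge K/3$. The event that $b$ is not ordered is negligible. If $b\ne B$ and $\hat b$ is its parent cube, so is the event $\angle(\bv_b,\bv_{\hat b})>\delta$.}

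\pf Suppose that $V$ and $V'$ each fill at least a quarter of one cube of level between $K/4$ and $K$. Then $\{\Delta(V,V')>\delta^3\}$ is negligible, by Lemma 1, \eqref{gamma} and \eqref{JK}.

Let $h=\lceil3K^\gamma\rceil$, and let $\bar D$ be the mean of $D$ over the subcubes of $b$ of level $k-h$. There are at least $e^{2K^\gamma}$ of them. So \eqref{ind}, (ii) and (iii) give $(\bar D-\epsilon)_+\preceq(e^{-K^\gamma},e^{-K^\gamma})$. These subcubes arise from $b$ by $dh$ generations of halving. Since $dh\delta\le\epsilon$, iteration of \eqref{merge} yields
\[
D_b\le2\epsilon+(\bar D-\epsilon)_++2\sum_{\rm generations}\ \av_{\text{halves }V,V'}\one\{\Delta(V,V')>\delta^3\}.
\]
If $b$ is not ordered, the last two terms add up to at least $1/200$, and the first claim follows from (i). If $b$ and $\hat b$ are ordered and $\Delta(b,\hat b)\le\delta^3$, then \eqref{arg} and \eqref{half} give $\angle(\bv_b,\bv_{\hat b})\le C\delta^{3/2}\le\delta$. \fin

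\bigskip

Next we introduce the auxiliary field. Form a graph whose vertices are the cubes with levels in $[K/3,K]$. Within each $B$, join every cube to its parent by a {\it vertical} edge, and to the cubes of its own level that share a face with it by {\it horizontal} edges. Different cubes $B$ are not connected, and all degrees are at most $9$. A horizontal edge $e=(w,w')$ determines the {\it plaquette} $p_e=(\hat w,\hat w',w',w)$, which is a triangle if $\hat w=\hat w'$. For an antisymmetric edge function $\chi$, we write $\chi(p)$ for its sum around $p$.

Fix a plane $\Pi$. Let $\mathsf A$ be the adjacency matrix and $T=(1-\eta\mathsf A)^{-1}$. Given the molecules, sample complex Gaussian variables $\phi_w=|\phi_w|e^{i\theta_w}$ with density proportional to
\[
\exp\bigl[-\tfrac a2(\phi-TM)^*T^{-1}(\phi-TM)\bigr].
\]
For an edge $e=(w,w')$, put $\kappa_e=a\eta|\phi_w||\phi_{w'}|$ and $\nabla_e\theta=\theta_{w'}-\theta_w$.

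Hartman and Watson \cite{hw} showed that for each $\kappa>0$ there is a probability measure $\mathcal H_\kappa$ on $(0,\infty)$ such that
\begin{equation}\label{HW}
\frac{e^{\kappa\cos\theta}}{I_0(\kappa)}=\int\mathcal K_t(\theta)\,\mathcal H_\kappa(dt),\qquad
\mathcal K_t(\theta)=\sum_{\omega\in\theta+2\pi\mathbb Z}\sqrt{2\pi/t}\;e^{-\omega^2/2t},
\end{equation}
where $I_0\ge1$ is the modified Bessel function. Given $\phi$, sample $t_e>0$ and $\omega_e\in\nabla_e\theta+2\pi\mathbb Z$, independently on the edges, with the weights on the right of \eqref{HW} for $\kappa=\kappa_e$. None of this alters the law of the molecules. Let $\mathcal F$ be generated by the positions, the moduli $|\phi_w|$ and the $t_e$. Put $\kappa_0=a\eta/16$ and $t_0=\pi^2/\kappa_0$. Call $e$ {\it strong} if $t_e\le t_0$, and {\it weak} otherwise. A plaquette is strong if all its edges are, and weak otherwise.

\stm{Lemma 3} {\it For each vertex $w$ and each edge $e=(w,w')$, the events
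\begin{equation}\label{noise}
\{|\phi_w-M_w|>\delta/100\},\qquad\{|\phi_w|\ge\tfrac14,\ |\phi_{w'}|\ge\tfrac14,\ e\text{ weak}\}
\end{equation}
are negligible. For real $\mathcal F$-measurable $\lambda_e$,
\begin{equation}\label{sw}
\E\Bigl[\exp\sum_e\lambda_e\omega_e\Bigm|\mathcal F\Bigr]\le\exp\Bigl(\tfrac12\sum_et_e\lambda_e^2\Bigr).
\end{equation}
For $\mathcal F$-measurable $\lambda_p\in[-1,1]$ supported on edge-disjoint strong plaquettes,}
\begin{equation}\label{vx}
\E\Bigl[\exp\sum_p\lambda_p\omega(p)\Bigm|\mathcal F\Bigr]\le\exp\Bigl(Ce^{-\kappa_0/2}\sum_p\lambda_p^2\Bigr).
\end{equation}

These two bounds control spin waves and vortices. Fourier duality is used for related purposes in \cite{fs,el}.

\pf We first show that the couplings can pay for the auxiliary field. Write
\[
M^*TM=\sum_{x,y}\Gamma_{xy}\bar\zeta_x\zeta_y,\qquad \Gamma_{xy}=\sum_{w\ni x,\ w'\ni y}\frac{T_{ww'}}{|w||w'|}.
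\]
Suppose that $w\ni x$ and $w'\ni y$ are at graph distance $h$. Then $0\le T_{ww'}\le2(9\eta)^h$ and $|w'|\ge2^{-dh}|w|$. The cubes on a shortest path have at most $2^h$ times the side of $w$, so that this side is at least $4^{-h}R_{xy}$. Given $w$ and $h$, there are at most $2h+1$ choices of $w'$. Consequently
\[
\Gamma_{xy}\le CR_{xy}^{-2d}\sum_{h\ge0}(2h+1)(9\cdot2^{5d}\eta)^h\le CR_{xy}^{-2d},
\]
and $a\Gamma_{xy}\le\tilde J_{xy}$ by \eqref{JK}.

Given the positions, the joint weight of the orientations and of $\phi$ is
\[
\exp\bigl[-\beta H-\tfrac a2M^*TM+a\re\phi^*M\bigr]\ \prod_we^{-a|\phi_w|^2/2}\prod_ee^{\kappa_e\cos\nabla_e\theta}.
\]
The diagonal terms of $M^*TM$ are functions of the individual $|z_x|$. By \eqref{pos}, integrating the first factor over the orientations therefore gives a power series in $\phi,\bar\phi$ with non-negative coefficients. At fixed moduli, this is a function $\rho(\theta)$ with non-negative summable Fourier coefficients. By Poisson summation, the left side of \eqref{sw} equals $Z(\lambda)/Z(0)$, where
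\begin{equation}\label{Z}
Z(\lambda)=\sum_{(k_e)\text{ integer}}\hat\rho(k)\prod_ee^{-t_e(k_e+i\lambda_e)^2/2},\qquad
\hat\rho(k)=\int\rho\,e^{i\sum k_e\nabla_e\theta}\,d\theta\ge0 .
\end{equation}
Taking absolute values proves \eqref{sw}.

For \eqref{vx}, orient the edges of each selected plaquette along it, so that $\lambda_e=\lambda_p$ there. Adding one integer to all $k_e$ with $e\in p$ leaves $\hat\rho(k)$ unchanged. Summing first over this integer produces a positive factor independent of $\lambda$, multiplied by $\vartheta(x+i\lambda_p)$ with $x$ real, where
\[
\vartheta(x)=1+2\sum_{j\ge1}e^{-2\pi^2j^2/\bar t}\cos2\pi jx,\qquad\bar t=\sum_{e\in p}t_e\le4t_0 .
\]
In the strip $|{\rm Im}\,x|\le2$, the function $\ln\vartheta$ is analytic and bounded by $Ce^{-\kappa_0/2}$. It is real on the real axis, so its first-order change in the imaginary direction is imaginary. Cauchy's estimate now gives $|\vartheta(x+i\lambda_p)|\le\vartheta(x)\exp(Ce^{-\kappa_0/2}\lambda_p^2)$, and \eqref{vx} follows.

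We have $|(TM)_w-M_w|\le18\eta\le\delta/200$. The real and imaginary parts of $(\phi-TM)_w$ are centred Gaussians of variance at most $2/a$, independent in different cubes $B$. So the first event in \eqref{noise} is $e^{-ca\delta^2}$-sparse.

For $t\ge t_0$, the semigroup property gives $\mathcal K_t(\pi)\ge\min\mathcal K_{t_0}\ge e^{-\kappa_0/2}$. Setting $\theta=\pi$ in \eqref{HW}, we get $\mathcal H_\kappa(t>t_0)\le e^{-\kappa_0/2}$ for $\kappa\ge\kappa_0$. Given the positions and the moduli, the $t_e$ have density proportional to $Z(0)$ with respect to $\prod\mathcal H_{\kappa_e}$, and $Z(0)$ is non-increasing in each $t_e$. By Harris's inequality \cite{har}, such a density can only lower the probability of an increasing event. So the second event in \eqref{noise} is $e^{-\kappa_0/2}$-sparse. Both are negligible by \eqref{gamma}. \fin

The following deterministic lemma spreads a vertical path over $l$ layers. Averaging over many paths to reduce a variance is also the idea of \cite{gs}. Let $b_k\subset\dots\subset b_{k'}\subset B$ be a chain in which $b_i$ has level $i$, and let $l\ge1$ be an integer with $k-l\ge K/3$. Call a cube {\it close} if, for some $i$, it lies in $b_i$ and has level at least $i-l$.

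\stm{Lemma 4} {\it Let $d=2$, or $d=l=1$. There are real numbers $\xi_e$ and $\psi_p$, supported on edges and plaquettes with close vertices, such that for every antisymmetric edge function $\chi$,
\begin{equation}\label{flow}
\sum_{i=k+1}^{k'}\chi(b_i,b_{i-1})=\sum_e\xi_e\chi_e+\sum_p\psi_p\chi(p),
\end{equation}
and such that $\sum\xi_e^2\le C\bigl(1+(k'-k)/l\bigr)$ and $\sum\psi_p^2\le CK^2$.}

\pf For $l=1$, take the chain itself and $\psi=0$. Now let $d=2$. Let $\Theta(w)$ be the sum of $\chi$ along the vertical path from $b_{k'}$ down to $w$, and let $\Theta_{i,j}$ be its mean over the cubes of level $j$ in $b_i$. For each $h=0,\dots,l-1$, the left side of \eqref{flow} equals
\begin{multline}\label{tel}
[\Theta_{k,k}-\Theta_{k,k-h}]+[\Theta_{k',k'-h}-\Theta_{k',k'}]\\
+\sum_{i=k+1}^{k'}\Bigl([\Theta_{i,j}-\Theta_{i,j+1}]+[\Theta_{i-1,j}-\Theta_{i,j}]\Bigr)_{j=i-1-h}.
\end{multline}
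The difference $\Theta_{i,j}-\Theta_{i,j+1}$ is the mean of $\chi$ over $4^{i-j}$ vertical edges. In particular, the first two brackets have coefficient vectors of Euclidean norm at most one.

To treat $\Theta_{i-1,j}-\Theta_{i,j}$, slide the other three quarters of $b_i$ onto $b_{i-1}$ along rows and columns. Each cube of level $j$ carries mass $4^{j-i}$, and at most $C2^{i-j}$ of them cross a given edge. The difference is thus a combination of the gradients $\nabla_e\Theta$ on horizontal edges of level $j$ in $b_i$, with coefficients bounded by $C2^{j-i}$. For $e=(w,w')$ and $\hat e=(\hat w,\hat w')$,
\[
\nabla_e\Theta-\chi_e=\chi(p_e)+(\nabla_{\hat e}\Theta-\chi_{\hat e}),
\]
where the last term is absent if $\hat w=\hat w'$. We iterate this identity; the iteration ends inside $b_i$. A horizontal edge of level $j'\ge j$ lies above $2^{j'-j}$ edges of level $j$, so its plaquette receives a coefficient bounded by $C2^{j'-i}$.

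Average \eqref{tel} over $h$. The $i$-th summand contributes vectors $\xi^i,\psi^i$ supported in $b_i$, on edges and plaquettes whose lowest level $j$ lies in $[i-l,i-1]$. For each $j$ there are at most $C4^{i-j}$ of these. Only one $h$ contributes to a given edge, so $|\xi^i|\le C2^{j-i}/l$ there, while $|\psi^i|\le C2^{j-i}$. Hence
\[
|\xi^i\cdot\xi^{i'}|\le C2^{-|i-i'|}/l,\qquad|\psi^i\cdot\psi^{i'}|\le C2^{-|i-i'|}\,l .
\]
Summing over $i$ and $i'$ finishes the proof. \fin

We can now show that alignment across $l$ levels implies alignment across about $lK^{1/r}$ levels.

\stm{Lemma 5} {\it Let $m\in\{0,\dots,r\}$, and let $b\subset b'\subset B$ have levels $k\le k'$ with
\[
k\ge K/3+mK^{1-1/r},\qquad k'-k\le K^{m/r}.
\]
Then the event $\angle(\bv_b,\bv_{b'})>\delta$ is negligible.}

\pf Lemma 2 gives the case $m=0$. Assume the claim for some $m<r$, and put $l=\lfloor K^{m/r}\rfloor$. Let $b=b_k\subset\dots\subset b_{k'}=b'$ satisfy the conditions for $m+1$. Then $(k'-k)/l\le2K^{1/r}$, and $l=1$ if $d=1$.

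We first reduce to a fixed plane. By Lemma 2, outside a negligible event all $b_i$ are ordered and consecutive directions differ by at most $\delta$. If $\angle(\bv_b,\bv_{b'})>\delta$, take the largest $i$ with $\angle(\bv_{b_i},\bv_{b'})>\delta$. All directions from level $i$ upwards are within $2\delta$ of $\bv_{b'}$. Apply \eqref{arg} and \eqref{half} in the plane containing $\bv_{b_i}$ and $\bv_{b'}$, then pass to the nearest plane in a fixed net of mesh $1/K$. There are at most $K^C$ choices of $i$ and of that plane. Renaming $i$ as $k$, it is therefore enough to prove, for a fixed $\Pi$, that the following event $E$ is negligible:
\begin{quote}
the cubes $b_k,\dots,b_{k'}$ are ordered, their directions are within $3\delta$ of $\Pi$, and $|\arg(M_{b_k}/M_{b_{k'}})|\ge\delta/2$.
\end{quote}

Introduce the auxiliary variables for $\Pi$. Let $w$ be a close cube, lying at most $l$ levels below $b_i$. By Lemma 2 and the case $m$, outside a negligible event $w$ is ordered and $\angle(\bv_w,\bv_{b_i})\le\delta$. On $E$ this gives $|M_w|\ge1/2$, by \eqref{half}. In view of \eqref{noise}, the event $E\cap\{e\text{ weak}\}$ is thus negligible for each edge $e$ with close ends. Take $\xi,\psi$ from Lemma 4 and put
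\[
W=\sum_{p\text{ weak}}\psi_p^2 .
\]
Since $\one_EW\le\sum_p\psi_p^2\sum_{e\in p}\one_{E\cap\{e\text{ weak}\}}$ and $\sum\psi_p^2\le CK^2$, the event $E\cap\{W>1\}$ is negligible.

After discarding negligible parts of $E$, we may therefore assume that $W\le1$, that all edges of the chain are strong, and that $|\phi-M|\le\delta/100$ at its two ends. Apply \eqref{flow} to $\chi_e=\omega_e\one\{e\text{ strong}\}$. Its left side is congruent to $\theta_{b_k}-\theta_{b_{k'}}$ modulo $2\pi$, and so has modulus at least $\delta/4$. Each edge lies in at most four plaquettes, so the plaquettes fall into $13$ fixed classes, each edge-disjoint. The right side of \eqref{flow} is $X+Y_1+\dots+Y_{13}$, with
\[
X=\sum_e\xi_e\chi_e+\sum_{p\text{ weak}}\psi_p\chi(p),\qquad
Y_j=\sum_{p\text{ strong, of class }j}\psi_p\,\omega(p).
\]
It remains to show that $\{W\le1,\ |X|\ge\delta/8\}$ and $\{|Y_j|\ge\delta/104\}$ are negligible.

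We have $X=\sum\lambda_e\omega_e$ with $\mathcal F$-measurable coefficients supported on strong edges. On the $\mathcal F$-measurable event $\{W\le1\}$, they satisfy $\sum t_e\lambda_e^2\le Ct_0K^{1/r}$. Apply \eqref{sw} and the exponential Chebyshev inequality in any set of cubes $B$ at once. This shows that each of the two events $\{W\le1,\ \pm X\ge\delta/8\}$ is $q'$-sparse, with
\[
q'=\exp\bigl(-c\,\delta^2t_0^{-1}K^{-1/r}\bigr)\le\exp\bigl(-cK^{\alpha-7\gamma-1/r}\bigr)\le e^{-K^\gamma}
\]
by \eqref{gamma}.

Finally, let $Y'=Y_j/(CK)$, with $C$ so large that the squares of its coefficients add up to at most one. Averaging \eqref{vx} over independent signs in the different cubes $B$ gives $\ln\cosh Y'\preceq(Ce^{-\kappa_0/2},1)$. Since $\one\{|Y_j|\ge\delta/104\}\le K^C\ln\cosh Y'$, this event is negligible too. \fin

\noindent{\it Proof of the Proposition.} Lemma 5 with $m=r$ applies to $b'=B$ and to each subcube $b$ of level $\lceil K/2\rceil$. Since $f_b(\bv_B)\ge f_b(\bv_b)-2\angle(\bv_b,\bv_B)$ and $|f_b|\le1$,
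\[
D_B\le\av_bD_b+2\delta+2\av_b\one\{\angle(\bv_b,\bv_B)>\delta\}.
\]
Rules (i) and (ii) give
\[
(D_B)\preceq\bigl(\epsilon_{\lceil K/2\rceil}+2\delta+2K^Ae^{-K^\gamma},\ 2^{-d\lfloor K/2\rfloor}e^{K^\gamma}+2K^A\bigr).
\]
This implies \eqref{ind} at level $K$, and completes the induction.

Given $x\in Q$, descend from $Q$ through the cubes containing $x$, passing from level $K$ to level $\lceil K/2\rceil$, until a cube $b$ of level at most $K_0$ is reached. By Lemma 5, $\angle(\bv_b,\bv_Q)\le CK_0^{-2\gamma}\le\epsilon$, except with probability at most $\sum_{K>K_0}K^Ae^{-K^\gamma}\le\epsilon$. The cube $b$ is flawed with probability at most $\epsilon/4$. If it is unflawed, then $\nu_x=1$, all its orientations are within $\sqrt\epsilon$ of one another, and one of them is within $\sqrt\epsilon$ of $\bv_b$. Thus $\nu_x=1$ and $\angle(\bu_x,\bv_Q)\le3\sqrt\epsilon$ with probability at least $1-2\epsilon$. The same holds for $y$. \fin

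\noindent{\it Proof of the Theorem.} In (a) there are no empty sites, and \eqref{Jt} follows from \eqref{J} when $\beta$ is large. The cube $\Lambda$ is covered by $2^d$ subcubes that have a site in common and whose side is a power of two. Apply the Proposition in each of them, with $\epsilon$ small enough.

For (b) and (c), take a cubic array $Q$ of cells of side $\ell$ inside $\Lambda$, with a power of two of them per side, filling a fraction at least $4^{-d}$ of $\Lambda$. Attach to each non-empty cell its first molecule in the lexicographic order of positions. For fixed $\ell$, condition \eqref{Jt} again holds when $\beta$ is large. In (c), the empty cells are $q$-sparse once $\ell$ is large.

In (b), the condition $\mu>\mu_*$ provides $h>0$ and a bounded set of configurations, with a fixed number of molecules and of reference measure $v>0$, on which $H\le-2h$. Translate this set to the centre of a cell. For large $\ell$, its interaction with any admissible configuration outside the cell is at most $h$, because the potentials are summable and the density is bounded. Given the outside, the cell is therefore empty with probability at most $e^{-\beta h}/v$. So the empty cells are $q$-sparse for large $\beta$.

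For small $\epsilon$, the Proposition shows that the attached molecules contribute at least $|Q|^2/2$ to the average in \eqref{LRO}. The other pairs contribute a non-negative amount. Indeed, the mean of $\re z_j^s\bar z_k^s$ over all planes is a positive multiple of $\pi_s(\bu_j\cdot\bu_k)$, and its expectation at fixed positions is non-negative by \eqref{pos}. \fin

\bigskip

Consider in particular an LS model with $G=\tau$ or $G=P_2$, any $n$, and any coupling $F$ lying between two positive multiples of $R^{-p}\ln^\alpha(1+R)$, with $p>d$ and $\alpha$ real. Together with \cite{bpk,isv}, the Theorem shows that it orders at low temperature if and only if $\Psi(F)<\infty$. Thus the exponent $2-d$ in \eqref{J} cannot be improved.

Part (b) answers the continuum question of \cite{arz2} for hard-core fluids with long-range forces, and its threshold cannot be lowered. For $\mu<\mu_*$ we have $H\ge(\mu_*-\mu)N$, so that $\langle e^{\beta(\mu_*-\mu)N}\rangle\le e^{|\Lambda|}$, and the density itself tends to zero as $\beta\to\infty$. In this sense $\mu_*$ is the edge of the dense phase.

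Two cases accessible to reflection positivity remain outside our argument. These are potentials that violate \eqref{G}, such as $P_4$ alone, and couplings with $\Psi(F)<\infty$ that violate \eqref{J}, for instance those that exceed the borderline only by iterated logarithms.

\begin{thebibliography}{99}
\bibitem{gin} J. Ginibre, Commun. Math. Phys. {\bf 16} (1970) 310.
\bibitem{dys} F. J. Dyson, Commun. Math. Phys. {\bf 12} (1969) 91.
\bibitem{kp} H. Kunz and C.-E. Pfister, Commun. Math. Phys. {\bf 46} (1976) 245.
\bibitem{fils} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. {\bf 62} (1978) 1.
\bibitem{arz1} N. Angelescu, S. Romano and V. A. Zagrebnov, {\it Nematogenic lattice models in one or two dimensions and with long-range interactions}, arXiv:cond-mat/9405020.
\bibitem{arz2} N. Angelescu, S. Romano and V. A. Zagrebnov, {\it On long-range order in low-dimensional lattice-gas models of nematic liquid crystals}, arXiv:cond-mat/9411033.
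\bibitem{bal} T. Balaban, Commun. Math. Phys. {\bf 167} (1995) 103, and its sequels.
\bibitem{gs} C. Garban and T. Spencer, J. Math. Phys. {\bf 63} (2022) 093302.
\bibitem{oai} OpenAI, {\it Spontaneous magnetization in the quantum Heisenberg ferromagnet}, preprint (2026), github.com/openai/math.
\bibitem{bpk} C. A. Bonato, J. F. Perez and A. Klein, J. Stat. Phys. {\bf 29} (1982) 159.
\bibitem{isv} D. Ioffe, S. Shlosman and Y. Velenik, Commun. Math. Phys. {\bf 226} (2002) 433.
\bibitem{rz} S. Romano and V. A. Zagrebnov, Physica A {\bf 253} (1998) 483.
\bibitem{cs} L. Caffarelli and L. Silvestre, Commun. Partial Differ. Equ. {\bf 32} (2007) 1245.
\bibitem{bfs} D. Brydges, J. Fr\"ohlich and E. Seiler, Ann. Phys. {\bf 121} (1979) 227.
\bibitem{hw} P. Hartman and G. S. Watson, Ann. Probab. {\bf 2} (1974) 593.
\bibitem{fs} J. Fr\"ohlich and T. Spencer, Commun. Math. Phys. {\bf 81} (1981) 527.
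\bibitem{el} D. van Engelenburg and M. Lis, {\it On the duality between height functions and continuous spin models}, preprint (2023).
\bibitem{har} T. E. Harris, Proc. Cambridge Philos. Soc. {\bf 56} (1960) 13.
\end{thebibliography}

\end{document}
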